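\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\e}{\varepsilon}

\title[Complex Monge-Amp\`ere flows from unbounded data]{Complex Monge-Amp\`ere flows with general measures and unbounded initial data: the regularization time and the singularities before it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complex Monge-Amp\`ere flow on a compact K\"ahler manifold for the possibly singular measures $\mu$ considered by Kang, without assuming that the initial datum $u_0$ is bounded. We attach a number $\tau_\mu(u_0)$ to the data. For Lipschitz nonlinearities, the Cauchy problem has a solution which is locally bounded at positive times if and only if $\tau_\mu(u_0)=0$, and we prove a comparison principle for such solutions. For flows of K\"ahler-Ricci type, $\tau_\mu(u_0)$ is exactly the time after which the flow is bounded. When $\mu$ is dominated by a Monge-Amp\`ere measure with a H\"older continuous potential, an explicit envelope describes the flow before that time, up to a logarithmic error with optimal coefficient. On the ample locus, the flow is then H\"older continuous wherever it is locally bounded, which at each time is a Zariski open set.
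\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the boundedness of the initial datum from the results of Kang \cite{Ka26}. We keep the setting of that paper. Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $n$, let $0<T<+\infty$, and put $X_T=(0,T)\times X$, $dV=\omega_X^n$ and $dd^c=i\partial\bar\partial$. Let $\theta$ be a smooth closed semi-positive and big $(1,1)$-form. Let $\{\omega_t\}_{t\in[0,T)}$ be a $C^2$-family of smooth closed forms such that, for some constants $A,B>0$,
\[
\theta\le\omega_t\le B\theta,\qquad -A\omega_t\le\dot\omega_t\le\frac At\omega_t,\qquad \ddot\omega_t\le A\omega_t .
\]
Writing $u_t=u(t,\cdot)$, we consider the Cauchy problem
\begin{equation}\label{flow}
\begin{cases}
dt\wedge(\omega_t+dd^cu)^n=e^{\partial_tu+F(t,x,u)}dt\wedge d\mu\quad\text{in }X_T,\\
\lim_{t\to0+}u_t=u_0\quad\text{in }L^1(X,d\mu).
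\end{cases}
\end{equation}
The function $F$ is continuous on $[0,T)\times X\times\mathbb R$. It is locally uniformly Lipschitz and semi-convex in $(t,r)$, and $r\mapsto F(t,x,r)+\lambda_Fr$ is increasing for a constant $\lambda_F\ge0$. The positive measure $\mu$ has mass $\int_X\theta^n$ and always satisfies one of the following conditions:
\begin{itemize}
\item[(M1)] $(\theta+dd^c\phi)^n=e^{c\phi}\mu$ for some $c\in\mathbb R$ and $\phi\in PSH(X,\theta)\cap L^\infty(X)$;
\item[(M2)] $\mu\le C(\omega_X+dd^c\phi)^n$ for some H\"older continuous $\phi\in PSH(X,\omega_X)$.
\end{itemize}
These are the two cases of \cite[Theorem 1.2]{Ka26}, the first one in the form in which it is proved there \cite[Theorem 4.1]{Ka26}.

Let us recall what is known. The pluripotential theory of \eqref{flow} is due to Guedj, Lu and Zeriahi \cite{GLZ20}, who treated bounded $u_0$ and measures with an almost everywhere positive $L^p$ density, $p>1$. Kang \cite{Ka26} obtained a bounded solution and a comparison principle under (M1) or (M2), again for bounded $u_0$. Under (M2), the slices of this solution are locally H\"older continuous on the ample locus $\Amp(\theta)$.

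Unbounded data have been studied when $\mu$ is a smooth volume form. Guedj and Zeriahi \cite{GZ17b} showed that the twisted K\"ahler-Ricci flow immediately smooths a potential with zero Lelong numbers, and T\^o \cite{To17} extended this to more general $F$. Di Nezza and Lu \cite{DL17} proved that positive Lelong numbers persist for a short time and that the flow is smooth outside an analytic set. For volume forms, the role of the integrability exponent of $u_0$ goes back to \cite{GZ17b,DL17}. Recently Di Nezza, Guedj and Lu \cite{DGL26} analyzed the flow emanating from divisorial singularities. For the measures above the flow is in general never smooth, and neither Lelong numbers nor integrability decide whether it becomes bounded (Example \ref{ex:M1}). The relevant quantity is the following.

\begin{definition}
Let $\mathcal D$ be the set of positive measures $\nu$ on $X$ such that $\nu\le C(\theta+dd^c\rho)^n$ for some $C>0$ and some bounded $\rho\in PSH(X,\theta)$. For a quasi-psh function $w$ we set
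\[
\tau_\mu(w):=\inf\{s>0\mid e^{-w/s}\mu\in\mathcal D\}\in[0,+\infty].
\]
\end{definition}

This number is zero for bounded $w$. Under (M2) it equals $\inf\{s>0\mid e^{-w/s}\in L^1(\mu)\}$, it is finite, and it vanishes when $w$ has zero Lelong numbers (Lemma \ref{transfer}).

As in \cite{GLZ20}, $\mathcal P(X_T,\omega_t)$ denotes the set of functions on $X_T$ with $\omega_t$-psh slices which are locally uniformly Lipschitz in $t$. We say \emph{semi-concave} for locally uniformly semi-concave in $t$.

\begin{definition}
For $u_0\in PSH(X,\omega_0)$, let $\mathcal S(u_0)$ be the set of semi-concave $u\in\mathcal P(X_T,\omega_t)\cap L^\infty_{loc}(X_T)$ such that $u_t\to u_0$ in $L^1(\mu)$ as $t\to0+$, and $|u|\le C_{T'}(1+|u_0|)$ on $(0,T']\times X$ for every $T'<T$.
\end{definition}

If $u_0$ is bounded, \eqref{flow} has a unique solution in $\mathcal S(u_0)$ by \cite{Ka26}. For arbitrary $u_0$, let $u^j$ be the solution with initial datum $u_0^j:=\max(u_0,-j)$. The sequence $u^j$ decreases. Following \cite{GZ17b}, we call $u:=\lim_ju^j$ \emph{the flow starting from $u_0$}. It is the infimum of the solutions with bounded initial data above $u_0$.

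Our first result characterizes the data for which the conclusion of \cite[Theorem 1.2]{Ka26} holds at positive times. Its second half uses the condition
\begin{itemize}
\item[(L)] for all $T'<T$ and $M\in\mathbb R$, the function $F$ is Lipschitz in $(t,r)$ on $[0,T']\times(-\infty,M]$, uniformly in $x$.
\end{itemize}

\begin{theorem}\label{A}
Let $u_0\in PSH(X,\omega_0)$.
\begin{itemize}
\item[(i)] If $\tau_\mu(u_0)=0$, then the flow $u$ starting from $u_0$ belongs to $\mathcal S(u_0)$ and solves \eqref{flow}. Under (M2), $u_t$ is locally H\"older continuous on $\Amp(\theta)$ for all $t\in(0,T)$.
\item[(ii)] Assume (L). If \eqref{flow} has a solution in $\mathcal P(X_T,\omega_t)\cap L^\infty_{loc}(X_T)$, or only a subsolution in this class with the same initial condition, then $\tau_\mu(u_0)=0$.
\end{itemize}
\end{theorem}

When $\tau_\mu(u_0)>0$, we describe the flow under the assumption
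\begin{itemize}
\item[(KR)] $\ddot\omega_t\le0$, and $F=F(t,x)$ does not depend on $r$.
\end{itemize}
This covers the twisted K\"ahler-Ricci flow, for which $\omega_t$ is affine in $t$.

\begin{theorem}\label{B}
Assume (KR). Let $u$ be the flow starting from $u_0\in PSH(X,\omega_0)$, and put $\tau=\tau_\mu(u_0)$.
\begin{itemize}
\item[(i)] For $t\in(0,T)$, the slice $u_t$ is bounded if $t>\tau$ and is not bounded if $t<\tau$.
\item[(ii)] If $\tau<T$, then $u$ solves \eqref{flow} on all of $X_T$, with the non-pluripolar product on the left-hand side, and $\tau_\mu(u_t)=\max(\tau-t,0)$.
\end{itemize}
\end{theorem}

Our main result determines the singularities for $t\le\tau$. Define
\[
\Psi_t:=\Big(\sup\Big\{\psi\in PSH(X,\omega_t)\ \Big|\ \int_Xe^{(\psi-u_0)/t}d\mu\le1\Big\}\Big)^* .
\]
This envelope is modeled on Tsuji's supercanonical metrics (see \cite[Section 5]{BD12}). Its definition involves no Monge-Amp\`ere operator.

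\begin{theorem}\label{C}
Assume (KR) and (M2). Let $u_0\in PSH(X,\omega_0)$ satisfy $u_0\le0$ and $\tau_\mu(u_0)<T$, and let $u$ be the flow starting from $u_0$.
\begin{itemize}
\item[(i)] For every $T'<T$ there is $C>0$ such that, for all $t\in(0,T']$,
\begin{equation}\label{main}
\Psi_t-nt\log(2-u_0)-C\le u_t\le\Psi_t+C\quad\text{in }X .
\end{equation}
The functions $u_t$ and $\Psi_t$ have the same Lelong numbers. The coefficient $nt$ is optimal in every dimension.
\item[(ii)] Let $\Omega_t$ be the set of points of $\Amp(\theta)$ at which $\Psi_s$ has zero Lelong number for some $s<t$. Then $\Omega_t$ is a non-empty Zariski open subset of $X$. For $x\in\Amp(\theta)$, the function $u$ is bounded near $(t,x)$ if and only if $x\in\Omega_t$. In that case $u$ is H\"older continuous near $(t,x)$, with an exponent independent of $t$, $x$ and $u_0$.
\end{itemize}
\end{theorem}

For instance, if $\omega_t=\theta$ and $F=0$, then $T$ is arbitrary and Theorem \ref{C} applies to every $\theta$-psh function, after subtracting a constant. Neither the concavity of $\omega_t$ nor the condition $\tau<T$ can be dropped (Example \ref{ex:dip}). At $t=\tau$ the slice may or may not be bounded (Example \ref{ex:M1}).

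Finally, we extend the comparison principle \cite[Theorem 1.3]{Ka26} to unbounded data, for the measures considered here.

\begin{theorem}\label{D}
Assume (L), and let $u_0\le v_0$ belong to $PSH(X,\omega_0)$. If $u\in\mathcal S(u_0)$ is a subsolution and $v\in\mathcal S(v_0)$ is a supersolution, then $u\le v$. In particular, the solution in Theorem \ref{A} is unique in $\mathcal S(u_0)$.
\end{theorem}

We do not claim uniqueness among solutions with unbounded slices. Even for volume forms there are weak solutions with different asymptotics along the singular set \cite{DGL26}.

\medskip
\textbf{Organization.} Section 2 collects the elliptic tools and the results of \cite{Ka26} that we use. Section 3 compares subsolutions and supersolutions near $t=0$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section 4, and Theorem \ref{D} in Section 5.

\section{Preliminaries}

We write $\MA(\rho)=(\theta+dd^c\rho)^n$ and $\mathcal K=\{\rho\in PSH(X,\theta)\mid-1\le\rho\le0\}$. Since $\MA(\rho/M)\ge M^{-n}\MA(\rho)$ for $M\ge1$, the potential in the definition of $\mathcal D$ can be taken in $\mathcal K$. We have $\mu\in\mathcal D$; under (M2) this is contained in Lemma \ref{holder}. We fix $\varphi\in\mathcal K$ with $\MA(\varphi)\ge c\mu$ for some $c>0$. In particular $\mu$ does not charge pluripolar sets, and the Chern-Levine-Nirenberg inequality gives
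\begin{equation}\label{sup}
\sup_Xw\le C+\frac1{\mu(X)}\int_Xw\,d\mu\qquad\text{for all }w\in PSH(X,B\theta).
\end{equation}

A \emph{subsolution} on $(a,b)\times X$ is a locally bounded parabolic potential such that
\[
(\omega_t+dd^cu_t)^n\ge e^{\partial_tu+F(t,x,u)}\mu\quad\text{for a.e. }t .
\]
This is equivalent to the corresponding inequality of measures on $(a,b)\times X$. Supersolutions satisfy the reverse inequality. A subsolution \emph{with defect $C$} is a subsolution for $F-C$.

Estimates are made on $(0,T']\times X$ for an arbitrary fixed $T'<T$. Constants may depend on $T'$ and on the coefficients of the equation. By \eqref{sup}, a locally bounded parabolic potential with a limit in $L^1(\mu)$ at $t=0$ is bounded above on $(0,T']\times X$. After subtracting one constant from all the functions under consideration and translating $F$ in $r$, \emph{we assume that the given sub- and supersolutions and their initial data are non-positive there}. The assumptions are preserved when the initial time is moved to some $s>0$, or when $T$ is decreased.

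\subsection{Monge-Amp\`ere inequalities}

\begin{lemma}\label{ineq}
Let $\eta$ be a smooth closed semi-positive $(1,1)$-form.
\begin{itemize}
\item[(a)] Let $S_1,\dots,S_n$ be closed positive $(1,1)$-currents with bounded potentials and $S_i^n\ge f_i\mu$. Then $S_1\wedge\dots\wedge S_n\ge(f_1\cdots f_n)^{1/n}\mu$. In particular, two such currents satisfy $(S_1+S_2)^n\ge(f_1^{1/n}+f_2^{1/n})^n\mu$.
\item[(b)] If $\rho_k\in PSH(X,\eta)$, $-1\le\rho_k\le0$ and $(\eta+dd^c\rho_k)^n\ge f_k\mu$, then $\rho=\lim_k(\sup_{l\ge k}\rho_l)^*$ satisfies $(\eta+dd^c\rho)^n\ge(\liminf_kf_k)\mu$.
\item[(c)] If $w\le0$ is a bounded $\eta$-psh function and $0<\e\le1$, then $e^{\e w}$ is $\e\eta$-psh and $(\e\eta+dd^ce^{\e w})^n\ge\e^ne^{n\e w}(\eta+dd^cw)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Dinew's inequality \cite{Di09}. For (b), the Monge-Amp\`ere measure of $\max(\rho_k,\dots,\rho_m)$ dominates $(\inf_{l\ge k}f_l)\mu$. Let $m\to\infty$ and then $k\to\infty$, using the monotone convergence theorems of \cite{BT82}. For smooth $w\le0$ we have $\e\eta+dd^ce^{\e w}\ge\e e^{\e w}(\eta+dd^cw)$, and (c) follows by local regularization.
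\end{proof}

Averages in time of subsolutions are used in \cite{GLZ20} for regularization. We use them to produce elliptic subsolutions.

\begin{lemma}\label{average}
Let $u\le0$ be a subsolution and $0<\sigma<h\le T'$. Denote by $\bar u$ and $\bar F$ the averages of $u(t,x)$ and $F(t,x,u(t,x))$ over $t\in[\sigma,h]$. Then
\begin{equation}\label{av1}
(B\theta+dd^c\bar u)^n\ge\exp\Big(\frac{u_h-u_\sigma}{h-\sigma}+\bar F\Big)\mu .
\end{equation}
For $0<\e\le1$, the function $\rho=(e^{\e\bar u}-1)/B$ belongs to $\mathcal K$, and
\begin{equation}\label{av2}
\MA(\rho)\ge(\e/B)^ne^{n\e\bar u}(B\theta+dd^c\bar u)^n .
\end{equation}
\end{lemma}

\begin{proof}
Put $S_t=B\theta+dd^cu_t$. The Riemann sums for $\bar u$ converge uniformly, so $(B\theta+dd^c\bar u)^n$ is the average of $S_{t_1}\wedge\dots\wedge S_{t_n}$ over $[\sigma,h]^n$. Lemma \ref{ineq}(a) and Jensen's inequality give \eqref{av1}. Lemma \ref{ineq}(c) with $\eta=B\theta$ gives \eqref{av2}.
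\end{proof}

\subsection{Measures with H\"older continuous subsolutions}

\begin{lemma}\label{holder}
Under (M2) there is $a\in(0,1]$ with the following properties.
\begin{itemize}
\item[(a)] $\int_Xe^{-2aw}d\mu\le C$ for all $w\in PSH(X,B\theta)$ with $\sup_Xw=0$.
\item[(b)] If $w_1,w_2\in PSH(X,K\omega_X)$ and $d=\|w_1-w_2\|_{L^1(dV)}$, then $\|w_1-w_2\|_{L^1(\mu)}\le C_K\max(d,d^a)$.
\item[(c)] Let $p>1$ and $0\le f\in L^p(\mu)$. If $\int_Xf\,d\mu=\mu(X)$, then $\MA(w)=f\mu$ has a bounded solution, whose oscillation is controlled by $p$ and $\|f\|_{L^p(\mu)}$. For any $f$ with $\|f\|_{L^p(\mu)}\le1$ there is $\rho\in\mathcal K$ with $\MA(\rho)\ge c_pf\mu$, where $c_p>0$ is independent of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is due to Dinh, Nguy\^en and Sibony \cite{DNS10}, and (b) to Dinh and Nguy\^en \cite{DN14}. The measure $\mu$ is dominated by every power of the capacity $cap_\theta$ (see the proof of \cite[Lemma 4.5]{Ka26}). By H\"older's inequality, $f\mu\le C\|f\|_{L^p(\mu)}cap_\theta^2$. The first statement of (c) is therefore \cite[Theorem 2.1]{EGZ09}. The second follows by applying it to a multiple of $1+f$.
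\end{proof}

\begin{lemma}\label{transfer}
Assume (M2), and let $w,w_1,w_2$ be quasi-psh. If $e^{m(w_1-w_2)}\in L^1(dV)$, then $e^{m'(w_1-w_2)}\in L^1(\mu)$ for $0<m'<am$. Moreover
\[
\tau_\mu(w)=\inf\{s>0\mid e^{-w/s}\in L^1(\mu)\}<+\infty,
\]
and $\tau_\mu(w)=0$ if $w$ has zero Lelong numbers.
\end{lemma}

\begin{proof}
By Lemma \ref{holder}(b), for $k\ge0$,
\[
\mu(\{w_1-w_2>k+1\})\le\|\max(w_1-k,w_2)-w_2\|_{L^1(\mu)}\le Ce^{-amk}.
\]
This proves the first claim. The formula for $\tau_\mu$ follows from Lemma \ref{holder}(c). The remaining statements follow from Skoda's theorem and the first claim with $w_1=0$, $w_2=w$.
\end{proof}

The next lemma is the source of the coefficient $nt$ in \eqref{main}. The point is that the constant degenerates only like $b^n$, the order of the volume of $b\theta$.

\begin{lemma}\label{sharp}
Assume (M2) and let $C_0>0$. There is $c>0$ with the following property. If $g\ge1$, $\int_Xg\,d\mu\le C_0$ and $0<b\le1$, then there is $\rho\in PSH(X,b\theta)$ with $-1\le\rho\le0$ and
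\[
(b\theta+dd^c\rho)^n\ge c\,b^ng^{1-b}\mu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ineq}(b) we may assume that $g$ is bounded. Let $w$ be a bounded solution of $\MA(w)=c_gg\mu$ with $\sup_Xw=0$, where $c_g\ge\mu(X)/C_0$ is the normalizing constant. By Lemma \ref{ineq}(c), the function $\rho_1=e^{abw/n}-1$ is $b\theta$-psh and
\[
(b\theta+dd^c\rho_1)^n\ge(ab/n)^nc_g\,e^{abw}g\mu .
\]
By Lemma \ref{holder}(a) and (c), there is $\rho_2\in\mathcal K$ with $\MA(\rho_2)\ge c'e^{-aw}\mu$ for a uniform $c'>0$. Where $g\ge e^{-aw}$ we have $e^{abw}g\ge g^{1-b}$. Elsewhere $e^{-aw}\ge g\ge g^{1-b}$. Hence $\rho=(\rho_1+b\rho_2)/2$ has the required property.
\end{proof}

\subsection{Bounded initial data}

We use two results of \cite{Ka26}. The first is \cite[Theorems 4.1 and 4.6]{Ka26}, together with the a priori estimates \cite[Lemmas 2.10--2.12]{Ka26} on which the construction rests.

\begin{theorem}\label{kang}
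If $u_0\in PSH(X,\omega_0)$ is bounded, then \eqref{flow} has a solution in $\mathcal S(u_0)$. Its semi-concavity constant on a compact subinterval of $(0,T)$ depends on $u_0$ only through a bound for $\|u_0\|_{L^\infty}$. Under (M2), its slices are locally H\"older continuous on $\Amp(\theta)$.
\end{theorem}

The second is \cite[Theorem 1.3]{Ka26}: a bounded semi-concave subsolution lies below a bounded semi-concave supersolution if their initial values are so ordered. We apply it only on compact subintervals of $(0,T)$, where the initial values are attained uniformly.

\begin{lemma}\label{CP}
Let $C,\e\ge0$. On $(\sigma,h)\times X$, let $w$ be a semi-concave subsolution with defect $C$, and let $v$ be a semi-concave supersolution. If $\limsup_{t\to\sigma+}\sup_X(w_t-v_t)\le\e$, then
\[
w_t\le v_t+(\e+C(t-\sigma))e^{\lambda_F(t-\sigma)}\qquad\text{for }\sigma<t<h .
\]
\end{lemma}

\begin{proof}
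Let $\e'>\e$. Since $F+\lambda_Fr$ is increasing in $r$, the function
\begin{equation}\label{defect}
w_t-(\e'+C(t-\sigma))e^{\lambda_F(t-\sigma)}
\end{equation}
is a subsolution. It lies below $v$ at every time $\sigma'>\sigma$ close to $\sigma$. Apply \cite[Theorem 1.3]{Ka26} on $(\sigma',h')$ with $h'<h$, and let $\e'\to\e$.
\end{proof}

\section{Comparison Lemmas}

The initial condition in \eqref{flow} holds only in $L^1(\mu)$. In this section we turn it into uniform inequalities. The first barrier is a variant of those in \cite{GZ17b,GLZ20}.

\begin{lemma}\label{barrier}
Let $u_0\le0$ satisfy $\tau_\mu(u_0)=0$, and let $h_0,C_0>0$. There are $\rho\in\mathcal K$ and $C>0$ with the following property. Let $\sigma\ge0$, $h\ge h_0$ and $\sigma+h\le T'$. Let $f$ be a bounded $\omega_\sigma$-psh function with $-C_0(1+|u_0|)\le f\le0$. If $v$ is a semi-concave supersolution with $\liminf_{t\to\sigma+}\inf_X(v_t-f)\ge0$, then
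\begin{equation}\label{bar}
v_{\sigma+t}\ge\Big(1-\frac th\Big)e^{-At}f+\frac th\rho+nt\log t-Ct\qquad\text{for }0<t\le h .
\end{equation}
\end{lemma}

\begin{proof}
Put $N=C_0(1/h_0+A+\lambda_F)$, and choose $\rho\in\mathcal K$ with $\MA(\rho)\ge ce^{N|u_0|}\mu$. Let $w_{\sigma+t}$ be the right-hand side of \eqref{bar} without the term $Ct$. As $\omega_{\sigma+t}\ge e^{-At}\omega_\sigma$, we have
\[
\omega_{\sigma+t}+dd^cw_{\sigma+t}\ge\frac th(\theta+dd^c\rho).
\]
The function $w$ is uniformly bounded above and $w\ge f-C$. Since $F+\lambda_Fr$ is increasing, $F(\sigma+t,x,w)\le C+\lambda_F|f|$. Therefore
\[
\partial_tw+F(\sigma+t,x,w)\le N|u_0|+n\log t+C .
\]
So $w$ is a subsolution with uniformly bounded defect. It tends uniformly to $f$ as $t\to0$, and Lemma \ref{CP} applies.
\end{proof}

\begin{lemma}\label{initial}
Let $v\in\mathcal S(v_0)$ be a supersolution, with $\tau_\mu(v_0)=0$. For each $h\in(0,T')$ there is $C>0$ such that
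\[
v_t\ge(1-t/h)v_0+nt\log t-Ct\quad\text{in }X,\qquad0<t\le h .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{barrier} with $u_0=v_0$ and $f=v_\sigma$, and let $\sigma\to0$. For each $t$ we obtain \eqref{bar}, with $\sigma=0$ and $f=v_0$, at $\mu$-almost every point. Both sides are $\omega_t$-psh.

We have $(\omega_t+dd^cv_t)^n\le C_t\mu$ for a.e. $t$, with $C_t$ locally bounded. By weak continuity in $t$ this holds for every $t$. The domination principle \cite[Proposition 10.11]{GZ17} then shows that \eqref{bar} holds everywhere. It remains to use $v_0\le0$ and $\rho\ge-1$.
\end{proof}

\begin{lemma}\label{compare}
Let $u\in\mathcal S(u_0)$ be a subsolution and $v\in\mathcal S(v_0)$ a supersolution, where $u_0\le v_0$ and $v_0$ is bounded. Assume that $u_0$ is bounded or that (L) holds. Then $u\le v$.
\end{lemma}

\begin{proof}
By Lemma \ref{CP}, it suffices to prove that $u_h\le v_h+Ch|\log h|$ for small $h$. All constants below are independent of $h$. Let $M=\|v_0\|_{L^\infty}$.

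Under either assumption, $|u|+|F(t,x,u)|\le C(1+|u_0|)$. Apply Lemma \ref{average} with $\e=1$, along a sequence $\sigma\to0$ for which $u_\sigma\to u_0$ $\mu$-a.e. By Lemma \ref{ineq}(b), there is $\rho'\in\mathcal K$ with
\[
\MA(\rho')\ge\exp\Big(\frac{u_h-u_0}h-C_1(1+|u_0|)\Big)\mu .
\]
Since $|u_0|\le M+(v_0-u_0)$, the exponent is at least $(u_h-v_0)/h-C_1(1+M)$ when $h\le1/C_1$. Hence $\rho=(\rho'+\varphi)/2$ satisfies
\[
\MA(\rho)\ge\exp\big((u_h-v_0)_+/h-C_2\big)\mu .
\]

Put $f=\max(u_h,-M)$, so that $f-v_0\le(u_h-v_0)_+$. For $0<t\le h$ define
\[
w_t=(1-2t)\Big(\Big(1-\frac th\Big)v_0+\frac thf\Big)+t\rho+nt\log t .
\]
From $\ddot\omega_t\le AB\theta$ we get $\omega_t\ge(1-t/h)\omega_0+(t/h)\omega_h-ABth\,\theta$. If $h\le1/2$ and $ABh\le1$, it follows that $\omega_t+dd^cw_t\ge t(\theta+dd^c\rho)$. Moreover $w$ is bounded independently of $h$, and
\[
\partial_tw+F(t,x,w)\le(u_h-v_0)_+/h+n\log t+C_3 .
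\]
Thus $w$ is a subsolution with defect $C_2+C_3$. As $t\to0$ we have $w_t\to v_0$ uniformly, and $v_t\ge v_0-o(1)$ uniformly by Lemma \ref{initial}. Lemma \ref{CP} gives $w_h\le v_h+Ch$. Since $w_h\ge u_h-h+nh\log h$, the proof is complete.
\end{proof}

In particular, the solutions $u^j$ of the introduction are unique and decrease with $j$.

\section{Existence Result}

\subsection{Locally bounded solution}

\begin{proof}[Proof of Theorem \ref{A}]
(i) Lemma \ref{initial} shows that $u^j_t\ge u_0^j-o(1)$ uniformly in $X$ as $t\to0$, for each fixed $j$. We can therefore apply Lemma \ref{barrier} with $\sigma=0$, $f=u_0^j$ and $C_0=1$. For $h_0\le h\le T'$ we get
\begin{equation}\label{low}
u^j_t\ge(1-t/h)u_0+nt\log t-Ct,\qquad0<t\le h,
\end{equation}
with $C$ independent of $j$ and $h$. Taking $t=h$ and using $u^j\le u^1$, we see that the $u^j$ are uniformly bounded on $[h_0,T']\times X$.

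By Lemma \ref{compare}, after time $h_0$ the function $u^j$ is the solution given by Theorem \ref{kang} for the datum $u^j_{h_0}$. As $h_0$ is arbitrary, the $u^j$ are bounded and semi-concave, hence Lipschitz in $t$, on compact subintervals of $(0,T)$ and uniformly in $j$. For each $x$, it follows that $\partial_tu^j(t,x)\to\partial_tu(t,x)$ for all but countably many $t$. We pass to the limit in the equation, by dominated convergence on the right and by \cite{BT82} on the left.

By \eqref{low} with $h=T'$, we have $u_0+nt\log t-Ct\le u_t\le u_t^j$. Since $u_0^j\to u_0$ in $L^1(\mu)$, this gives the initial condition and $u\in\mathcal S(u_0)$. The H\"older continuity follows from Theorem \ref{kang} and Lemma \ref{compare}, applied from a positive time.

(ii) Let $u\le0$ be a subsolution with $u_t\to u_0$ in $L^1(\mu)$. By (L), $F(t,x,r)\ge-L(1+|r|)$ for $t\le T'$ and $r\le0$. Fix $h<\min(T',1/(L+n))$. For $0<\sigma\le s\le h/2$, let $\bar u^s$ be the average of $u$ over $[s,h]$, and put
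\[
m(x)=\max_{\sigma\le s\le h/2}|u(s,x)| .
\]
As $u$ is bounded on $[h/2,h]\times X$, we have $|\bar u^s|\le m+C_h$. We also have $B\theta+dd^c\bar u^\sigma\ge\frac12(B\theta+dd^c\bar u^s)$. Hence \eqref{av1} gives
\[
(B\theta+dd^c\bar u^\sigma)^n\ge c_h\,e^{|u_s|/h-Lm}\mu ,
\]
with $c_h>0$ independent of $\sigma$ and $s$. Taking the supremum of the densities over a countable dense set of $s$, we may replace $|u_s|$ by $m$. By \eqref{av2} with $\e=1$, there is $\rho_\sigma\in\mathcal K$ with
\[
\MA(\rho_\sigma)\ge c_h'\,e^{(1/h-L-n)m}\mu\ge c_h'\,e^{(1/h-L-n)|u_\sigma|}\mu .
\]
Letting $\sigma\to0$ and using Lemma \ref{ineq}(b), we obtain $e^{(1/h-L-n)|u_0|}\mu\in\mathcal D$. Since $h$ is arbitrarily small, $\tau_\mu(u_0)=0$.
\end{proof}

\subsection{Regularization time}

In Sections 4.2--4.4 we assume (KR). We denote by $u$ the flow starting from $u_0$, and put $\tau=\tau_\mu(u_0)$. We need estimates which do not involve $\|u_0^j\|_{L^\infty}$. The second one below comes from rescaling time, as in \cite{GLZ20}.

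\begin{lemma}\label{universal}
There is $C>0$, independent of $j$ and $u_0$, such that
\begin{equation}\label{integral}
\int_Xe^{(u_t-u_0)/t}d\mu\le C\qquad\text{for }0<t\le T',
\end{equation}
and such that $t\mapsto u^j(t,x)-Ct\log t$ is concave on $(0,T']$ for every $x\in X$.
\end{lemma}

\begin{proof}
Integrating the equation gives $\int_Xe^{\partial_tu^j}d\mu\le C$ for a.e. $t$. By Jensen's inequality in time, $\int_Xe^{(u^j_t-u^j_\sigma)/(t-\sigma)}d\mu\le C$. Let $\sigma\to0$ and then $j\to\infty$. Fatou's lemma yields \eqref{integral}. This part does not use $\ddot\omega_t\le0$.

For small $\e>0$, put $t_\pm=(1\pm\e)t$, $p_\pm=(1\pm\e)/2$ and $w_t=\frac12(u^j_{t_+}+u^j_{t_-})$. Let $g_\pm$ be the value of $\partial_tu^j+F$ at time $t_\pm$. Since $\omega_t\ge\frac12(\omega_{t_+}+\omega_{t_-})$, Lemma \ref{ineq}(a) and the convexity of the exponential give
\[
(\omega_t+dd^cw_t)^n\ge\Big(\sum_\pm p_\pm e^{g_\pm/n-\log(1\pm\e)}\Big)^n\mu\ge\exp\Big(\sum_\pm p_\pm g_\pm-n\e^2\Big)\mu .
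\]
As $F$ is Lipschitz and semi-convex in $t$, we have $\sum p_\pm g_\pm\ge\partial_tw+F(t,x)-C\e^2$. Thus $w-C'\e^2t$ is a subsolution with initial datum $u_0^j$. By Lemma \ref{compare},
\[
u^j_{t+h}+u^j_{t-h}-2u^j_t\le2C'h^2/t,\qquad h=\e t .
\]
So the continuous function $t\mapsto u^j(t,x)-2C't\log t$ has non-positive upper symmetric second derivative, and it is concave.
\end{proof}

\begin{lemma}\label{elliptic}
Let $0<t\le T'$, $0<b\le1$ and $K\in\mathbb R$. Let $\psi\in PSH(X,\omega_t-b\theta)$ and $\rho\in PSH(X,b\theta)$, with $-1\le\rho\le0$ and
\[
(b\theta+dd^c\rho)^n\ge e^{(\psi-u_0)_+/t-K}\mu .
\]Then, with $C=n+\sup_{[0,T']\times X}|F|$,
\[
u_s\ge\Big(1-\frac st\Big)u_0+\frac st(\psi-1)+ns\log\frac st-(K+C)s\qquad\text{for }0<s\le t .
\]
In particular $u_t\ge\psi-1-(K+C)t$.
\end{lemma}

\begin{proof}
Consider
\[
w_s=\Big(1-\frac st\Big)u_0^j+\frac st\big(\max(\psi,-j)+\rho\big)+ns\log\frac st-(K+C)s .
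\]
The concavity of $s\mapsto\omega_s$ gives $\omega_s+dd^cw_s\ge\frac st(b\theta+dd^c\rho)$. Outside a pluripolar set we have $\max(\psi,-j)-u_0^j\le(\psi-u_0)_+$, and so
\[
\partial_sw+F\le(\psi-u_0)_+/t-K+n\log(s/t).
\]
Hence $w$ is a bounded subsolution, and $w\le u^j$ by Lemma \ref{compare}. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Suppose that $e^{-u_0/t}\mu\in\mathcal D$, as is the case for $t>\tau$. Lemma \ref{elliptic} with $\psi=0$ and $b=1$ gives
\begin{equation}\label{linear}
u_s\ge(1-s/t)u_0+ns\log s-Cs\qquad\text{for }0<s\le t .
\end{equation}
In particular $u_t$ is bounded.

Conversely, suppose that $u_t$ is bounded. Then $u^j_t\ge-C$ for all $j$, and $\liminf_{s\to0}u^j_s\ge u_0$ by Lemma \ref{initial}. The concavity in Lemma \ref{universal} yields $u^j_s\ge u_0-C$ on $(0,t]$, uniformly in $j$. Apply Lemma \ref{average} to $u^j$ on $[\sigma,t]$, with $\sigma\le t/2$. We obtain $\rho_{j,\sigma}\in\mathcal K$ such that
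\[
\MA(\rho_{j,\sigma})\ge c_\e\exp\big(|u^j_\sigma|/t-n\e|u_0|\big)\mu ,
\]
with $c_\e>0$ independent of $j$ and $\sigma$. Let $\sigma\to0$ and then $j\to\infty$, using Lemma \ref{ineq}(b) each time. We find that $e^{(1/t-n\e)|u_0|}\mu\in\mathcal D$ for all small $\e$, so $\tau\le t$.

(ii) We may assume that $T'>\tau$. By \eqref{linear} with $t=T'$, we have $u_s\ge u_0-C$ on $(0,T']$. The initial condition follows from \eqref{linear} and $u\le u^j$, as in Theorem \ref{A}.

Let $\zeta_k=\min((u_0+k)_+,1)$, a bounded quasi-continuous function. On $\{\zeta_k>0\}$ we have $-k'<u\le u^j\le0$, where $k'=k+C$. By Lemma \ref{universal}, the derivatives $\partial_tu^j$ are bounded on this set, locally in time and uniformly in $j$, and they converge to $\partial_tu$ there $dt\wedge d\mu$-a.e. On the other hand, plurifine locality and the convergence theorem of \cite{BT87} give, for each $t$, the weak convergence
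\begin{align*}
\zeta_k(\omega_t+dd^cu^j_t)^n&=\zeta_k(\omega_t+dd^c\max(u^j_t,-k'))^n\\
&\to\zeta_k(\omega_t+dd^c\max(u_t,-k'))^n .
\end{align*}
The limit is $\zeta_k$ times the non-pluripolar Monge-Amp\`ere measure of $u_t$. So the equation holds after multiplication by $\zeta_k$. We let $k\to\infty$; then $\zeta_k\uparrow1$ outside a pluripolar set.

It remains to compute $\tau_\mu(u_s)$. It is zero for $s>\tau$ by (i). Let $s\le\tau$. By \eqref{linear}, $\tau_\mu(u_s)\le(1-s/t)\tau$ for all $t\in(\tau,T)$, hence $\tau_\mu(u_s)\le\tau-s$. Suppose that $\tau_\mu(u_s)<h<\tau-s$ for some $h$. Each $u^j_s$ is bounded and lies above $u_s$. By Lemma \ref{compare}, $u$ therefore lies above the flow starting from $u_s$ at time $s$. Applying (i) to that flow shows that $u_{s+h}$ is bounded, which contradicts $s+h<\tau$.
\end{proof}

\subsection{Singularities of the solution}

In this subsection and the next one we also assume (M2) and $\tau<T$. We fix $\tau<\tau'<T'<T$, with $T'$ as close to $T$ as needed. Then $e^{-u_0/\tau'}\in L^1(\mu)$.

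\begin{proof}[Proof of Theorem \ref{C}(i)]
Jensen's inequality and \eqref{sup} give $\Psi_t\le C$ for $t\le T'$. The upper bound in \eqref{main} follows from \eqref{integral}.

For the lower bound, let $\psi\in PSH(X,\omega_t)$ satisfy $\int_Xe^{(\psi-u_0)/t}d\mu\le1$, and let $0<\e\le1/2$. Put
\[
\kappa=1-\frac{\tau'}{T'},\qquad b=\frac{\kappa\e t}{T'},\qquad\psi_\e=(1-\e)\psi+\e\Big(1-\frac t{T'}\Big)u_0 .
\]
Since $\omega_t\ge(1-t/T')\omega_0+(t/T')\theta$, we have $\omega_t+dd^c\psi_\e\ge b\theta$. The function $g=e^{(\psi-u_0)/t}+e^{-u_0/\tau'}$ satisfies $g\ge1$, and its integral is bounded independently of $\psi$ and $t$. Moreover
\[
\frac{\psi_\e-u_0}t=(1-\e)\frac{\psi-u_0}t+\frac{\e\tau'}{T'}\cdot\frac{-u_0}{\tau'}\le(1-\kappa\e)\log g\le(1-b)\log g .
\]
By Lemma \ref{sharp}, the hypothesis of Lemma \ref{elliptic} holds for $\psi_\e$ with $K=-n\log b+C$. As $t\log t$ is bounded, we get $u_t\ge\psi_\e+nt\log\e-C$, with $C$ independent of $\psi$, $\e$ and $t$. Taking the supremum over $\psi$ gives
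\begin{equation}\label{eps}
u_t\ge(1-\e)\Psi_t+\e u_0+nt\log\e-C .
\end{equation}
This holds almost everywhere, hence everywhere, because both sides are quasi-psh.

At a point $x$ with $u_0(x)>-\infty$, the choice $\e=1/(2-u_0(x))$ gives the lower bound in \eqref{main}. At the other points that bound is trivial. For the Lelong numbers, the upper bound and \eqref{eps} give
\[
\nu(\Psi_t,x)\le\nu(u_t,x)\le(1-\e)\nu(\Psi_t,x)+\e\nu(u_0,x),
\]
and we let $\e\to0$. The optimality of $nt$ is shown in Example \ref{ex:cusp}.
\end{proof}

\begin{remark}
Suppose that $\ddot\omega_t\le0$, and that $F$ depends on $r$ but is bounded. By Lemma \ref{compare}, $u^j$ differs from the solution for $F=0$ by at most $t\sup|F|$. So Theorems \ref{B}(i) and \ref{C}(i) remain true for such $F$.
\end{remark}

\subsection{H\"older continuous solution}

We call $\psi\in PSH(X,\omega_t)$ \emph{$t$-admissible} if $e^{(\psi-u_0)/s}\in L^1(\mu)$ for some $s\in(0,t)$. We shall repeatedly use the following consequence of the convexity of the exponential:
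\begin{equation}\label{convex}
e^{f_1/s_1},\,e^{f_2/s_2}\in L^1(\mu)\quad\Longrightarrow\quad e^{(f_1+f_2)/(s_1+s_2)}\in L^1(\mu).
\end{equation}

\begin{lemma}\label{admissible}
If $\psi$ is $t$-admissible, then $\psi\le u_t+C$ for some constant $C$.
\end{lemma}

\begin{proof}
We may assume that $\psi\le0$. The function $(1-b)\psi$ is $(\omega_t-b\theta)$-psh. If $b>0$ is small, Lemma \ref{holder}(a) and H\"older's inequality give $e^{((1-b)\psi-u_0)_+/t}\in L^p(\mu)$ for some $p>1$. Lemmas \ref{holder}(c) and \ref{elliptic} then yield $u_t\ge(1-b)\psi-C\ge\psi-C$.
\end{proof}

\begin{lemma}\label{locus}
For $t\in(0,T)$ and $x\in\Amp(\theta)$, the following are equivalent:
\begin{itemize}
\item[(a)] $u$ is bounded near $(t,x)$;
\item[(b)] $x\in\Omega_t$;
\item[(c)] there is a $t$-admissible $\psi$ with analytic singularities such that $\psi(x)>-\infty$ and $\omega_t+dd^c\psi$ is a K\"ahler current.
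\end{itemize}
Moreover, $\Omega_t$ is non-empty and Zariski open.
\end{lemma}

\begin{proof}
We take $T'>t$. Since $u_s$ and $\Psi_s$ have the same Lelong numbers, (a) implies (b).

Assume (b), and choose $s<t$ with $\nu(u_s,x)=0$. By the definition of the ample locus, there is $\chi\le0$ with analytic singularities, bounded near $x$, such that $\theta+dd^c\chi$ is a K\"ahler current. Write $t=(1-b)s+bT'$ and put $\psi^0=(1-b)u_s+b\chi$. Then $\omega_t+dd^c\psi^0\ge b(\theta+dd^c\chi)$ and $\nu(\psi^0,x)=0$. By \eqref{integral} and \eqref{convex}, $e^{(\psi^0-u_0)/s'}\in L^1(\mu)$ for $s'=(1-b)s+b\tau'<t$.

For large $m$, Demailly's approximation \cite{De92} provides $\psi_m\ge\psi^0$ such that $\omega_t+dd^c\psi_m$ is a K\"ahler current and, locally,
\[
\psi_m=\frac1m\log\sum_l|f_l|^2+O(1).
\]
Here the finitely many holomorphic functions $f_l$ generate the ideal of germs $f$ with $|f|^2e^{-m\psi^0}\in L^1_{loc}$. Thus $\psi_m(x)>-\infty$ and $e^{m(\psi_m-\psi^0)}\in L^1(dV)$. By Lemma \ref{transfer} and \eqref{convex}, $\psi_m$ is $t$-admissible as soon as $s'+2/(am)<t$. This proves (c).

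Assume (c). Then $\psi$ is $t'$-admissible for all $t'$ in a compact interval $J$ containing $t$ in its interior. Apply Lemma \ref{admissible} at the endpoints of $J$, and the concavity in Lemma \ref{universal} in between. We get
\begin{equation}\label{J}
u_{t'}\ge\psi-C\qquad\text{for all }t'\in J,
\end{equation}
which proves (a).

If $\psi$ is as in (c), then $\theta+dd^c\psi/B$ is a K\"ahler current, so $\{\psi>-\infty\}\subset\Amp(\theta)$. Hence $X\setminus\Omega_t$ is an intersection of analytic sets, and it is analytic. Finally, $\Omega_t\ne\emptyset$ because $\Psi_s$ is finite almost everywhere.
\end{proof}

To prove H\"older continuity we use Demailly's regularization \cite{De94}, as in \cite{DDG14,Ka26}. Let $w\le0$ be $\omega_t$-psh, with $t\le T'$. After adding a fixed multiple of $r+r^2$, this regularization gives smooth functions $R_rw$, $0<r\le r_0$, with the properties below. See \cite[Lemma 1.12]{BD12} and \cite[Section 2]{DDG14}, and \cite[Lemma 4.1]{KN19} for the linear correction. The constant $K$ depends on $w$ only through $\|w\|_{L^1(dV)}$.
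\begin{itemize}
\item[(R1)] $R_rw\downarrow w$ as $r\downarrow0$. Also $R_rw\le K$, $dd^cR_rw\ge-K\omega_X$ and $\|R_rw-w\|_{L^1(dV)}\le Kr$.
\item[(R2)] On a compact subset of an open set where $|w|\le C_0$, we have $|dR_rw|\le CC_0/r$ for small $r$.
\item[(R3)] If $0<\delta\le\min(c,r_0)$, the Kiselman-Legendre transform
\[
W=\inf_{0<r\le\delta}\big(R_rw+c\log(\delta/r)\big)
\]
is quasi-psh and satisfies $\omega_t+dd^cW\ge-Kc\,\omega_X$.
\end{itemize}
The difficulty here is that $u_t$ does not have minimal singularities, so the comparison principle is not directly available. Lemma \ref{admissible} will confine the relevant set to a compact part of $\Omega_t$.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
By Lemma \ref{locus}, only the H\"older continuity near a point $(t_0,x_0)$ with $x_0\in\Omega_{t_0}$ remains. Let $\psi$ be given by Lemma \ref{locus}(c), and put $G=\{\psi>-\infty\}$.

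\emph{Step 1: preparation.} Subtract a constant from $\psi$ and use \eqref{J}. We find a compact interval $J$ around $t_0$ and numbers $0<s<\min J$ and $\beta>0$ such that, with $\psi'=(1+\beta)\psi$, for all $t\in J$,
\[
\psi\le u_t\le0,\qquad e^{(\psi-u_0)/s}\in L^1(\mu),\qquad\omega_t+dd^c\psi'\ge\beta(\omega_X+\theta).
\]
By concavity, $|\partial_tu|\le M(1-\psi)$ on $J'\times G$, for a smaller interval $J'$ around $t_0$ and some $M>0$. The equation gives
\begin{equation}\label{density}
(\omega_t+dd^cu_t)^n\le Ce^{-M\psi}\mu\quad\text{in }G
\end{equation}
for a.e. $t\in J'$, and for every $t\in J'$ by weak continuity.

Fix $t\in J'$. Put $M'=\max(2M,1/(\min J-s))$, and choose $N$ with $N\beta\ge K$ and $aN\beta\ge M'+1$. Let $\delta>0$ be small, and set
\[
\gamma=\frac a{2n+2},\qquad c=\delta^\gamma .
\]
Let $W$ be the transform in (R3) of $w=u_t$, so that $u_t\le W\le K$. Then
\[
v_1=(1-Nc)W+Nc\,\psi'
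\]
is $\omega_t$-psh, and $v_1-u_t\le W-u_t+Nc\beta\psi$ in $G$. Unless stated otherwise, constants are independent of $\delta$ and $t$.

\emph{Step 2: the set $E=G\cap\{v_1>u_t+c\}$ is small.} For an integer $k\ge0$, let $E_k=E\cap\{k\le-\psi<k+1\}$ and $r_k=\delta e^{-N\beta k}$. Taking $r=r_k$ in the definition of $W$, we see that $R_{r_k}u_t-u_t>c$ on $E_k$. By (R1) and Lemma \ref{holder}(b), $\mu(E_k)\le Cr_k^a/c$. Summing over $k$ gives
\begin{equation}\label{small}
\int_Ee^{-M'\psi}d\mu\le C\delta^a/c=Cc^{2n+1}.
\end{equation}
Since $M'\ge2M$, Lemma \ref{holder}(c) with $p=2$ provides $\rho\in\mathcal K$ such that
\begin{equation}\label{rho}
\MA(\rho)\ge C^{-1}c^{-n-1/2}\,\mathbf 1_Ee^{-M\psi}\mu .
\end{equation}
Define
\[
v=(1-c)v_1+c\psi'+c\beta\rho-c,\qquad D=\{v>u_t\}.
\]
Then $\omega_t+dd^cv\ge c\beta(\omega_X+\theta+dd^c\rho)$. As $\psi'\le u_t$ and $\rho\le0$, we have $D\subset E$.

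\emph{Step 3: $D$ is relatively compact in $G$.} We claim that $e^{(v_1-u_0)/t}\in L^1(\mu)$. On $G\setminus E$ this follows from \eqref{integral}. On $E$ we have
\[
e^{(v_1-u_0)/t}\le Ce^{-\psi/t}e^{(\psi-u_0)/t},
\]
which is integrable by \eqref{small} and H\"older's inequality with exponents $t/(t-s)$ and $t/s$. This proves the claim.

By \eqref{convex}, the function $(1-c)v_1+c\psi$ is $t$-admissible. Lemma \ref{admissible} gives $v\le u_t+C'+c\beta\psi$, where $C'$ may depend on $\delta$ and $t$. Thus $\psi$ is bounded below on $D$, and $D\Subset G$.

\emph{Step 4: $v\le u_t$.} The functions $v$ and $u_t$ are bounded near $\overline D$. For large $k$, truncating both at the level $-k$ changes neither $D$ nor their Monge-Amp\`ere measures on $D$. The comparison principle for bounded functions therefore gives
\[
\int_D(\omega_t+dd^cv)^n\le\int_D(\omega_t+dd^cu_t)^n .
\]
If $\delta$ is small, \eqref{density} and \eqref{rho} show that, on $D$,
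\[
(\omega_t+dd^cv)^n\ge(c\beta)^n\big(\omega_X^n+\MA(\rho)\big)\ge(c\beta)^n\omega_X^n+(\omega_t+dd^cu_t)^n .
\]
Hence $D$ has zero volume, and $v\le u_t$ everywhere.

\emph{Step 5: conclusion.} On a compact neighborhood $Q\subset G$ of $x_0$, Step 4 gives $W<u_t+C_1c$ for some constant $C_1$. For $x\in Q$, choose $r\le\delta$ with
\[
R_ru_t(x)-u_t(x)+c\log(\delta/r)\le C_1c .
\]
Since $R_ru_t\ge u_t$, we have $r\ge r':=e^{-C_1}\delta$. By monotonicity, $R_{r'}u_t(x)-u_t(x)\le C_1\delta^\gamma$. As $\delta$ is arbitrary, $0\le R_ru_t-u_t\le Cr^\gamma$ on $Q$ for all small $r$. By (R2), for $x,y$ near $x_0$,
\[
|u_t(x)-u_t(y)|\le Cr^\gamma+C\operatorname{dist}(x,y)/r .
\]
Optimizing in $r$ shows that $u_t$ is H\"older continuous near $x_0$ with exponent $\gamma/(1+\gamma)$, uniformly in $t\in J'$. Since $u$ is Lipschitz in $t$ on $J'\times Q$, the proof is complete.
\end{proof}

\subsection{Examples}

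On $\mathbb P^1$ we write $\omega=dd^c\log(1+|z|^2)$, $\chi=\log\frac{|z|^2}{1+|z|^2}$ and $y=-\log|z|^2$. Unless stated otherwise, $\omega_t=\theta=\omega$, $F=0$ and $T=2$.

\begin{example}\label{ex:cusp}
We show that the coefficient $nt$ in \eqref{main} cannot be decreased. The mechanism is the formation of cusps studied in \cite{DGL26}; we verify directly what we need.

Let $\mu=\omega$ and $u_0=\chi$. For $\beta>0$ we have $\int e^{(\beta-1)\chi}d\mu=\mu(X)/\beta$, and the integral diverges for $\beta=0$. Thus $\tau=1$. Let $0<t<1$. For $0<\beta\le1$, the function $(1-t+t\beta)\chi+t\log(\beta/\mu(X))$ belongs to the family defining $\Psi_t$. Taking $\beta=1/y$ gives
\begin{equation}\label{cusp}
\Psi_t\ge-(1-t)y-t\log y-C\qquad\text{for }y\ge2 .
\end{equation}

By uniqueness the $u^j$ are radial, and so is $u$. The function
\[
g_s(y)=u_s+\log(1+e^{-y})+(1-s)y
\]
is convex in $y$, and $g_0=0$. The equation reads $g_s''=(1+e^{-y})^{-2}e^{\partial_sg}$. By \eqref{integral} we have $\int_0^\infty e^{g_s/s}dy<\infty$, so $g_s$ is non-increasing. By \eqref{main} and \eqref{cusp}, $-2\log y-C\le g_s\le C$ for $y\ge2$ and $s\le t$.

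By Jensen's inequality, the average $\bar g$ of $g_s$ over $s\in(0,t)$ satisfies $\bar g''\ge\frac14e^{g_t/t}$ for $y>0$. Hence, for large $y$,
\[
\frac{y^2}{64}e^{g_t(y)/t}\le\bar g(y)+\bar g(y/2)-2\bar g(3y/4)\le C\log y .
\]
Together with \eqref{cusp}, this gives $\Psi_t-u_t\ge t\log y-t\log\log y-C$.

Now take $X=(\mathbb P^1)^n$ with the product form $\theta$, the measure $\mu=\theta^n$ and $u_0=\sum_i\chi(z_i)$. Sums of one-dimensional solutions are solutions. By Lemma \ref{compare}, the flow is at most the sum of the one-dimensional flows. The envelope is at least the sum of the one-dimensional envelopes, up to a constant. Along the diagonal we obtain
\[
\Psi_t-u_t\ge nt\log y-nt\log\log y-C,
\]
whereas $\log(2-u_0)=\log y+O(1)$.
\end{example}

\begin{example}\label{ex:M1}
Consider a radial measure on $\mathbb P^1$ which is smooth and positive away from $0$, and whose image under $y$ is $m(y)\,dy$. It belongs to $\mathcal D$ if and only if $\int^\infty y\,m(y)\,dy<\infty$, in which case its own potential is bounded.

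Let $\mu$ correspond to $m(y)=y^{-3}$ for large $y$, so that (M1) holds. Let $u_0=-\log(1-\chi)$, which has zero Lelong numbers. Then $e^{-u_0/s}\mu$ is finite exactly for $s>1/2$, but it belongs to $\mathcal D$ only for $s>1$. By Theorem \ref{B}, the flow is unbounded for all $t<1$.

Next let $u_0=\chi$. If $m(y)=y^{-3}e^{-y}$ for large $y$, then $\tau=1$ and $e^{-u_0}\mu\in\mathcal D$, so $u_\tau$ is bounded by \eqref{linear}. If $\mu=\omega$, then again $\tau=1$, but $u_\tau$ is unbounded by \eqref{integral}.
\end{example}

\begin{example}\label{ex:dip}
Let $\omega_t=q(t)\omega$, where $q$ is smooth and positive on $[0,T]$, with $q(0)=1$ and $q(1/2)<1/2$. Let $\mu=\theta=(\min q)\omega$ and $u_0=\chi$, so that $\tau=1$. For $y>0$, the circle means of any $\omega_{1/2}$-psh function $\psi$ are at least $-q(1/2)y-C$. By Jensen's inequality, $e^{2(\psi-u_0)}\notin L^1(\mu)$. Hence \eqref{integral} forces $u_{1/2}\equiv-\infty$, and by comparison $u_t\equiv-\infty$ for $t\ge1/2$.

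Taking $T=2$ shows that the concavity of $\omega_t$ is needed in Theorems \ref{B} and \ref{C}. Taking $q(t)=1-3t/2$ and $T=3/5$ shows that the condition $\tau<T$ cannot be omitted.
\end{example}

\section{Uniqueness Result}

Lemma \ref{compare} bounds subsolutions from above by the flow. We now bound supersolutions from below by it. The argument uses a shift in time, as in \cite{DL17}, together with a correction that makes the error independent of $j$.

\begin{lemma}\label{minimal}
Assume (L) and $\tau_\mu(u_0)=0$. Let $u$ be the flow starting from $u_0$, and let $v\in\mathcal S(u_0)$ be a supersolution. Then $u\le v$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $F$ on $[0,T']\times(-\infty,0]$, chosen so that also $|F|\le L(1+|r|)$ there. For small $s>0$, put
\[
C_1=2Ae^{2LT},\qquad\e(t)=C_1se^{-2Lt},\qquad w_{s+t}=(1-\e(t))u^j_t+\frac{\e(t)}2\varphi .
\]
Since $\e\ge2As$, we have $\omega_{s+t}\ge(1-As)\omega_t\ge(1-\e)\omega_t+\frac\e2\theta$. Lemma \ref{ineq}(a) and the convexity of the exponential give
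\[
(\omega_{s+t}+dd^cw_{s+t})^n\ge\exp\big((1-\e)(\partial_tu^j+F(t,x,u^j))-Cs\big)\mu .
\]
For $s+t\le T'$, using $u^j\le0$, we also have
\begin{align*}
\partial_tw&\le(1-\e)\partial_tu^j-2L\e|u^j|+Cs,\\
F(s+t,x,w)&\le(1-\e)F(t,x,u^j)+2L\e|u^j|+Cs .
\end{align*}
The terms in $|u^j|$ cancel. So $w$ is a bounded semi-concave subsolution on $(s,T')\times X$ with defect $Cs$, where $C$ is independent of $j$ and $s$. Its initial datum is at most $(1-C_1s)u_0^j$.

Apply Lemma \ref{initial} with a fixed $h<\min(T',1/C_1)$. For small $s$ it gives
\[
v_s\ge(1-C_1s)u_0-Cs|\log s| .
\]
Since $v_s$ is bounded, the same inequality holds with $u_0^j$ in place of $u_0$ when $j$ is large, depending on $s$. We correct $w$ as in \eqref{defect} and apply Lemma \ref{compare} from time $s$. This yields
\[
v_{s+t}\ge w_{s+t}-Cs|\log s|\ge u_t-C's|\log s| .
\]
Letting $s\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
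By Theorem \ref{A}(ii) we have $\tau_\mu(u_0)=0$, and therefore $\tau_\mu(v_0)=0$. Let $U^j$ be the solution with initial datum $\max(v_0,-j)$. Lemma \ref{compare} gives $u\le U^j$ for every $j$, and Lemma \ref{minimal} gives $\lim_jU^j\le v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT82} E. Bedford and B. A. Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.}, 149:1--40, 1982.

\bibitem{BT87} E. Bedford and B. A. Taylor. Fine topology, \v Silov boundary, and $(dd^c)^n$. \emph{J. Funct. Anal.}, 72:225--251, 1987.

\bibitem{BD12} R. Berman and J.-P. Demailly. Regularity of plurisubharmonic upper envelopes in big cohomology classes. In \emph{Perspectives in analysis, geometry, and topology}, Progr. Math. 296, pages 39--66. Birkh\"auser, 2012.

\bibitem{De92} J.-P. Demailly. Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.}, 1:361--409, 1992.

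\bibitem{De94} J.-P. Demailly. Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection. In \emph{Contributions to complex analysis and analytic geometry}, Aspects Math. E26, pages 105--126. Vieweg, 1994.

\bibitem{DDG14} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko{\l}odziej, and A. Zeriahi. H\"older continuous solutions to Monge-Amp\`ere equations. \emph{J. Eur. Math. Soc.}, 16:619--647, 2014.

\bibitem{DGL26} E. Di Nezza, V. Guedj, and C. H. Lu. K\"ahler-Ricci flow: from divisors to cusps. arXiv:2606.15816, 2026.

\bibitem{DL17} E. Di Nezza and C. H. Lu. Uniqueness and short time regularity of the weak K\"ahler-Ricci flow. \emph{Adv. Math.}, 305:953--993, 2017.

\bibitem{Di09} S. Dinew. An inequality for mixed Monge-Amp\`ere measures. \emph{Math. Z.}, 262:1--15, 2009.

\bibitem{DN14} T.-C. Dinh and V.-A. Nguy\^en. Characterization of Monge-Amp\`ere measures with H\"older continuous potentials. \emph{J. Funct. Anal.}, 266:67--84, 2014.

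\bibitem{DNS10} T.-C. Dinh, V.-A. Nguy\^en, and N. Sibony. Exponential estimates for plurisubharmonic functions and stochastic dynamics. \emph{J. Differential Geom.}, 84:465--488, 2010.

\bibitem{EGZ09} P. Eyssidieux, V. Guedj, and A. Zeriahi. Singular K\"ahler-Einstein metrics. \emph{J. Amer. Math. Soc.}, 22:607--639, 2009.

\bibitem{GLZ20} V. Guedj, C. H. Lu, and A. Zeriahi. Pluripotential K\"ahler-Ricci flows. \emph{Geom. Topol.}, 24:1225--1296, 2020.

\bibitem{GZ17} V. Guedj and A. Zeriahi. \emph{Degenerate complex Monge-Amp\`ere equations}. EMS Tracts in Mathematics 26, 2017.

\bibitem{GZ17b} V. Guedj and A. Zeriahi. Regularizing properties of the twisted K\"ahler-Ricci flow. \emph{J. Reine Angew. Math.}, 729:275--304, 2017.

\bibitem{Ka26} B. Kang. Weak solutions to the complex Monge-Amp\`ere flows on compact K\"ahler manifolds: general measures on the right-hand side. arXiv:2603.11882, 2026.

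\bibitem{KN19} S. Ko{\l}odziej and N. C. Nguyen. Stability and regularity of solutions of the Monge-Amp\`ere equation on Hermitian manifolds. \emph{Adv. Math.}, 346:264--304, 2019.

\bibitem{To17} T. D. T\^o. Regularizing properties of complex Monge-Amp\`ere flows. \emph{J. Funct. Anal.}, 272:2058--2091, 2017.

\end{thebibliography}

\end{document}
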